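\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Casimir Energies to All Loop Orders\\ in Backgrounds of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an exact formula for the renormalized vacuum energy of a self-interacting scalar field in a scalar background. It uses neither the loop expansion nor any symmetry of the background. The energy is the integral of the effective potential, which absorbs the counterterms, plus the integral of a positive correlation function over pairs of level sets of the background. In the massive symmetric phase we bound the second term by a single Feynman diagram, at any coupling and uniformly in the cutoff, in up to three space dimensions. At one loop the formula gives upper and lower bounds that converge geometrically. For interfaces we prove that the first two truncations of the derivative expansion bracket the exact energy, however steep the profile. As an application we revisit a model reported to have no solitons when its vacuum is stable. We prove this for all configurations at moderate coupling and give a counterexample at strong coupling.
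\end{abstract}

\section{Introduction}

In this paper we develop a way to calculate and to bound Casimir energies that remains valid when the fluctuating field interacts with itself. Our point of departure is the method reviewed by Graham, Jaffe and Weigel~\cite{GJW}, who write the energy as a few renormalized Feynman diagrams plus a finite integral over Born-subtracted phase shifts. Their formula is restricted to one loop and to static backgrounds that allow a partial wave expansion. We find a decomposition into a renormalized piece and a finite piece that has none of these restrictions. As in Ref.~\cite{GJW}, the counterterms are fixed once, independently of the background. In addition, our finite piece has a positive integrand, so it can be bounded without solving any problem in the inhomogeneous background.

The phase shift method has since been developed extensively, always at one loop~\cite{GW}. At that order, asymmetric backgrounds can be treated numerically by coupled channels~\cite{asym} or by worldline sampling~\cite{worldline}. Beyond one loop there are perturbative results for solitons, mainly in one space dimension~\cite{Evslin}, approximate results for parallel plates~\cite{plates}, and the derivative expansion for slowly varying fields~\cite{DE}. These calculations do not come with bounds on their errors.

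Our bounds apply to scalar fields with a position-dependent mass. For a general shape they require a real or complex field that would be in its massive symmetric phase at every value the background takes. At one loop this means that the local mass squared is positive. The fluctuations about a kink are therefore excluded, as are fermions and gauge fields. Within this class we obtain
\begin{itemize}
\item An exact formula for the energy, eq.~(\ref{main}), at any coupling and for any shape. It also gives the action of backgrounds that depend on Euclidean time.
\item A nonperturbative bound on the nonlocal part of the energy, eq.~(\ref{sharp}), with the best possible constant.
\item A replacement for the Born series that converges for strong backgrounds, with the explicit error bound eq.~(\ref{gap}).
\item A proof that, for interfaces, the two-derivative approximation is an upper bound to all loop orders, eq.~(\ref{wall}).
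\item Rigorous results on the solitons of the scalar model of Ref.~\cite{GJW}.
\end{itemize}
Section~2 derives the formula and states the bounds. Section~3 works out the one-loop case. In Section~4 we prove the bounds for the interacting theory and control the cutoff. Sections~5 and~6 treat solitons and interfaces, and Section~7 lists open questions.

\section{Overview}

We take an $N$-component real field in $D=n+1\le4$ Euclidean dimensions,
\be
S=\int dx\left[\frac12(\nabla\phi)^2+\frac12U(x)\phi^2+\frac{\lambda}{4!}(\phi^2)^2\right],
\qquad W[U]=-\ln\int{\cal D}\phi\,e^{-S},
\label{action}
\ee
with $\lambda\ge0$. Here $U$ is the bare mass squared plus the background potential. Its smallest and largest values are $u_-$ and $u_+$, and if $\lambda=0$ we require $u_->0$. We regulate the theory on a finite periodic lattice of spacing $a$, so that $\int dx=a^D\sum_x$ and $\nabla$ is the nearest-neighbor difference. For a static background the energy is $W$ per unit Euclidean time. Each formula below then becomes a formula for the energy when one time integration is dropped.

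Let $\V(u)$ be the value of $W$ per unit volume in the constant background $U=u$. This is the exact effective potential for the background. We define the remainder $R$ by
\be
W[U]=\int dx\,\V(U(x))+R[U]\,.
\label{split}
\ee
The counterterms $\int dx\,(b_0+b_1U+b_2U^2)$ contribute equally to $W$ and to $\int\V$. They renormalize $\V$, in whatever scheme we choose, and leave $R$ unchanged.

To calculate $R$ we need the first two derivatives of $W$,
\be
\rho[U](x)=\frac{\delta W}{\delta U(x)}=\frac12\langle\phi^2(x)\rangle,\qquad
K[U](x,y)=-\frac{\delta\rho(x)}{\delta U(y)}=\frac14\langle\phi^2(x);\phi^2(y)\rangle,
\ee
where $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. For $v\le u$ we introduce the background clipped to the interval $[v,u]$,
\be
U_{vu}(x)=\min\{u,\max\{v,U(x)\}\}\,.
\ee
It is continuous and piecewise linear in $u$ and $v$. Raising $u$ changes it only where $U>u$, and raising $v$ changes it only where $U<v$.

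We first set $v=u_-$ and raise $u$ from $u_-$ to $u_+$. This turns the constant $u_-$ into $U$, so
\be
W[U]-W[u_-]=\int_{u_-}^{u_+}du\int_{U(x)>u}dx\;\rho[U_{u_-u}](x)\,.
\label{step1}
\ee
The background $U_{uu}$ is the constant $u$, and translation invariance gives $\rho[U_{uu}](x)=\V'(u)$. Hence
\be
\int dx\,\V(U(x))-W[u_-]=\int_{u_-}^{u_+}du\int_{U(x)>u}dx\;\rho[U_{uu}](x)\,.
\label{step2}
\ee
The two integrands are connected by raising $v$,
\be
\rho[U_{u_-u}](x)-\rho[U_{uu}](x)=\int_{u_-}^{u}dv\int_{U(y)<v}dy\;K[U_{vu}](x,y)\,.
\ee
Subtracting eq.~(\ref{step2}) from eq.~(\ref{step1}), we obtain our main formula,
\be
\boxed{\;W[U]=\int dx\,\V(U(x))+\iint_{v<u}du\,dv\int_{U(x)>u}\!dx\int_{U(y)<v}\!dy\;K[U_{vu}](x,y)\;}
\label{main}
\ee

Equation~(\ref{main}) shows why $R$ is finite. At fixed $x$ and $y$ the levels fill the triangle $U(y)<v<u<U(x)$. Its area, $\frac12(U(x)-U(y))^2$, suppresses the short-distance singularity of $K$. Suppose the integrand is at most $F(x-y)$, where $F\ge0$ has the symmetry of the hypercubic lattice. Then the last term in eq.~(\ref{main}) is at most
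\be
\frac14\int dx\,dy\,F(x-y)\,(U(x)-U(y))^2\le\frac14\int dz\,z_1^2F(z)\int dx\,(\nabla U)^2 .
\label{moment}
\ee
To prove this inequality, Fourier transform $U$, use the reflection symmetry of $F$ to replace $\cos(q\cdot z)$ by $\prod_\mu\cos q_\mu z_\mu$, and note that
\[
1-\prod_\mu\cos q_\mu z_\mu\le\sum_\mu(1-\cos q_\mu z_\mu)\le\frac12\sum_\mu z_\mu^2\,\hat q_\mu^2\,,
\qquad \hat q_\mu=\frac2a\sin\frac{q_\mu a}2\,.
\]

Let $G[U](x,y)=\langle\phi_1(x)\phi_1(y)\rangle$ be the full propagator, and let $G_v(x-y)$ be its value in the constant background $v$. In Section~4 we show that for $N=1,2$ and every $\lambda\ge0$,
\be
0\le R[U]\le\frac N2\int_{U(x)>U(y)}\!dx\,dy\int_{U(y)}^{U(x)}dv\,(U(x)-v)\,G_v(x-y)^2 .
\label{bilocal}
\ee
Only homogeneous propagators appear on the right. If the theory in the constant background $u_-$ has physical mass $m>0$, we find in a rotationally invariant continuum limit
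\be
0\le R[U]\le Nc_D\,m^{D-6}\int dx\,(\nabla U)^2,\qquad
c_D=\frac{\Gamma(3-D/2)}{24\,(4\pi)^{D/2}}\,.
\label{sharp}
\ee
In three space dimensions $c_4=1/384\pi^2$. At finite lattice spacing the same bound holds with a larger constant that is independent of $a$ and $\lambda$.

We can check eq.~(\ref{main}) for $D=N=1$ and $\lambda=0$, with $U$ stepping from $M_-^2$ up to $M_+^2$ at the origin. For $y<0<x$ we have $G[U_{vu}]=e^{\sqrt v\,y-\sqrt u\,x}/(\sqrt u+\sqrt v)$ and $K=\frac12G^2$. Thus
\be
R=\iint_{M_-^2<v<u<M_+^2}\frac{du\,dv}{8\sqrt{uv}\,(\sqrt u+\sqrt v)^2}=\frac14\ln\frac{(M_++M_-)^2}{4M_+M_-}\,.
\ee
This is minus the logarithm of the overlap of the two oscillator ground states, as it must be.

The inequality $R\ge0$ by itself is not new. It follows at one loop from the Golden--Thompson--Symanzik inequality~\cite{GTS}, and in general from chessboard estimates~\cite{FILS}. Integration over two levels is the device behind Hoeffding's covariance identity and Lorentz's rearrangement inequality~\cite{Lorentz}. A local term plus a kernel times a squared difference was proposed by Hohenberg and Kohn as an approximation for the electron gas~\cite{HK}, and rigorous gradient bounds for particle systems, with non-optimal constants, are given in Ref.~\cite{LDA}. To our knowledge the exact formula~(\ref{main}) and the upper bounds in eqs.~(\ref{bilocal}) and~(\ref{sharp}) have not appeared before.

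\section{An Example: The One-Loop Energy}

We first set $\lambda=0$, with any $N$. This is the quantity that Ref.~\cite{GJW} computes for spherical backgrounds. Now $G[U]=(-\nabla^2+U)^{-1}$, and Wick's theorem gives $K=\frac N2G(x,y)^2$. By the Feynman--Kac formula the kernel of $G[U]$ is positive and decreases when $U$ increases. Since $v\le U_{vu}\le u$, we have pointwise
\be
G_u\le G[U_{vu}]\le G_v\,.
\label{order}
\ee
This already proves eq.~(\ref{bilocal}) at one loop. In the continuum,
\be
\frac18\int dz\,z_1^2\,G_u(z)^2=\frac18\int\frac{d^Dp}{(2\pi)^D}\frac{4p_1^2}{(p^2+u)^4}=c_D\,u^{D/2-3},
\label{free}
\ee
so eq.~(\ref{sharp}) follows from eq.~(\ref{moment}). The left half of eq.~(\ref{order}) gives $R\ge\frac N8\int dx\,dy\,G_{u_+}^2(U(x)-U(y))^2$. For weak, slowly varying backgrounds the ratio of this lower bound to the upper bound in eq.~(\ref{sharp}) tends to one. The constant $c_D$ therefore cannot be reduced.

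\subsection{A convergent replacement for the Born series}

Let $Q=u-U_{vu}$, so that $0\le Q\le u-v$. Using operator products, we define
\be
G^{\pm}_{k+1}=G_u+G_u\,Q\,G^\pm_k\,,\qquad G_0^-=G_u\,,\quad G_0^+=G_v\,.
\ee
This map preserves pointwise inequalities between kernels, and $G[U_{vu}]$ is its fixed point. Clearly $G_1^-\ge G_0^-$. Also $G_1^+\le G_0^+$, because $G_v=G_u+(u-v)G_uG_v$. Let $R_k^\pm$ be the last term of eq.~(\ref{main}) with $K$ replaced by $\frac N2G_k^\pm(x,y)^2$. By induction,
\be
R_0^-\le R_1^-\le\dots\le R\le\dots\le R_1^+\le R_0^+ .
\ee
Each member of these sequences is an explicit integral over free propagators.

To estimate the gap we use $G_k^+-G_k^-=(G_uQ)^k(G_v-G_u)\le T_{vu}$, where
\be
T_{vu}=(u-v)^{k+1}G_u^{k+1}G_v=\int_0^\infty dt\;e^{t\nabla^2-tv}\int_0^{(u-v)t}ds\,\frac{s^ke^{-s}}{k!}\,.
\ee
The last form shows that the kernel of $T_{vu}$ is largest at $v=u_-$, $u=u_+$. Call that kernel $T$. Since $G_k^\pm\le G_{u_-}$, the integrands of $R_k^+$ and $R_k^-$ differ by at most $F(z)=NG_{u_-}(z)T(z)$. In momentum space,
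\[
|\partial_{p_1}\tilde T|\le(k+2)\Big(1-\frac{u_-}{u_+}\Big)^{k+1}|\partial_{p_1}\tilde G_{u_-}|\,.
\]
Parseval's theorem and eqs.~(\ref{moment}) and~(\ref{free}) then give
\be
R_k^+-R_k^-\le2(k+2)\Big(1-\frac{u_-}{u_+}\Big)^{k+1}Nc_D\,u_-^{D/2-3}\int dx\,(\nabla U)^2 .
\label{gap}
\ee
The sequences converge geometrically for any shape and any ratio $u_+/u_-$.

\subsection{A local bound}

When $u_-$ is small it is useful to have a bound that contains the local mass. With $H=-\nabla^2+U$ and $f(x)=(\hat p^2+U(x)+t)^{-1}$, we have
\be
R=\frac N2\int_0^\infty dt\int\frac{d^Dp}{(2\pi)^D}\left[\int dx\,f-\langle e^{ipx}|(H+t)^{-1}|e^{ipx}\rangle\right].
\ee
Any positive operator $B$ obeys $\langle e|B^{-1}|e\rangle\ge2\,{\rm Re}\langle e|\psi\rangle-\langle\psi|B|\psi\rangle$ for all $\psi$. We choose $\psi=e^{ipx}f$. Since $f$ is real, $\int|\nabla\psi|^2\le\int[\hat p^2f^2+(\nabla f)^2]$, with equality in the continuum. The square bracket is therefore at most $\int dx\,(\nabla f)^2$. In the continuum $(\nabla f)^2=f^4(\nabla U)^2$, and the $t$ and $p$ integrals give
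\be
0\le R[U]\le2Nc_D\int dx\;U^{D/2-3}(\nabla U)^2 .
\label{local}
\ee
The right side is twice the gradient term of the derivative expansion~\cite{DE}, but the inequality holds however rapidly $U$ varies. It extends to $u_-=0$ by a limit.

\section{Lattice Regularization and the Interacting Theory}

For $\lambda>0$ we can no longer use Wick's theorem or the Feynman--Kac formula for $G$. In this section we replace them by correlation inequalities, and then show that the resulting bound is uniform in the cutoff. We take $N=1$ or $2$.

\subsection{Correlation inequalities}

We use two known results. Both hold for the lattice action~(\ref{action}) with any $\lambda\geq0$ and any site-dependent $U$ for which the integral exists~\cite{Ginibre,Lebowitz,BFS}. The first is the pair of Griffiths--Ginibre inequalities,
\be
\langle\phi(x)\cdot\phi(y)\rangle\ge0\,,\qquad\langle\phi(x)\cdot\phi(y);\phi^2(z)\rangle\ge0\,.
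\label{GG}
\ee
The second is the Lebowitz inequality and its two-component companion,
\be
\langle\phi_1^2(x);\phi_1^2(y)\rangle\le2\,G(x,y)^2,\qquad\langle\phi_1^2(x);\phi_2^2(y)\rangle\le0\,.
\label{Leb}
\ee
Setting $x=y$ in eq.~(\ref{GG}) shows that $K\ge0$. For general $x$ and $y$ it shows that $G\ge0$ and $\delta G(x,y)/\delta U(z)\le0$, so eq.~(\ref{order}) holds for the full propagators. Summing eq.~(\ref{Leb}) over components, we get
\be
0\le K[U_{vu}](x,y)\le\frac N2\,G[U_{vu}](x,y)^2\le\frac N2\,G_v(x-y)^2 .
\ee
Inserting this in eq.~(\ref{main}) and integrating over $u$ proves eq.~(\ref{bilocal}).

For $N=1$ there is a corresponding lower bound. The first skeleton inequality~\cite{BFS} states that the connected four-point function is at least $-\lambda\int dz\prod_{i=1}^4G(x_i,z)$. With eq.~(\ref{order}) this gives
\be
K[U_{vu}](x,y)\ge\frac12G_u(x-y)^2-\frac\lambda4\int dz\,G_v(x-z)^2\,G_v(z-y)^2 .
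\ee
It is useful at weak coupling for $D\le3$, where the last integral has no ultraviolet divergence.

\subsection{Removing the cutoff}

We now write $G=G_{u_-}$ and assume that it decays exponentially, uniformly in the volume. This is what we mean by the massive symmetric phase. We take the volume to infinity and let $m$ be the mass gap, with $ma\le2$. Since $G_v\le G$, eq.~(\ref{moment}) gives
\be
R\le\frac N8\,{\cal I}\int dx\,(\nabla U)^2,\qquad
{\cal I}=\int dz\,z_1^2G(z)^2=\int\frac{d^Dp}{(2\pi)^D}\,(\partial_{p_1}\tilde G)^2 .
\label{I}
\ee
The propagator obeys the infrared bound~\cite{FSS} and the spectral representation that follows from the transfer matrix~\cite{Sokal},
\be
\tilde G(p)\le\frac1{\hat p^2}\,,\qquad
\tilde G(p)=\int_{m^2}^\infty\frac{d\varrho_{p_\perp}(s)}{\hat p_1^2+s}\,,\quad d\varrho_{p_\perp}\ge0\,,
\label{spectral}
\ee
where $p_\perp=(p_2,\dots,p_D)$. Differentiating the representation gives $(\partial_{p_1}\tilde G)^2\le4\tilde G^2/(\hat p_1^2+m^2)$.

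For $\hat p_1^2\ge m^2$ the infrared bound gives $\tilde G\le1/(\hat p_\perp^2+m^2)$. The representation shows that $(\hat p_1^2+m^2)\tilde G$ increases with $\hat p_1^2$. For $\hat p_1^2<m^2$, therefore, $\tilde G$ is at most twice its value at $\hat p_1^2=m^2$. In both cases
\be
(\partial_{p_1}\tilde G)^2\le\frac{16}{(\hat p_1^2+m^2)(\hat p_\perp^2+m^2)^2}\,.
\label{dominate}
\ee
In the Brillouin zone $|\hat p_\mu|\ge2|p_\mu|/\pi$, so for $D\le4$ the right side is bounded by an integrable function that does not depend on $a$. Thus ${\cal I}\le C_D\,m^{D-6}$, where $C_D$ depends only on $D$. At fixed $m$ and $\int(\nabla U)^2$, the remainder is bounded uniformly in the cutoff and in the coupling.

To find the best constant, suppose that as $a\to0$ at fixed $m$ the function $\tilde G(p)$ tends to a rotationally invariant limit. By eq.~(\ref{spectral}) the limit has the K\"all\'en--Lehmann form $\int_{m^2}^\infty d\varrho(s)/(p^2+s)$ with $\int d\varrho\le1$. The derivatives $\partial_{p_1}\tilde G$ converge as well, because $\tilde G$ is convex in $\hat p_1^2$. Then ${\cal I}$ converges by eq.~(\ref{dominate}) and dominated convergence. In position space a free propagator decreases with its mass, so the limiting $G(z)$ lies between zero and the free propagator of mass $m$. Equation~(\ref{free}) now gives ${\cal I}\le8c_D\,m^{D-6}$, which proves eq.~(\ref{sharp}).

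Two qualifications apply when $D=4$. The interacting model should be regarded as a theory with a large finite cutoff, since its continuum limit is expected to be free, and is proved to be so for $N=1$~\cite{ADC}. Also, $U$ multiplies the bare operator $\phi^2$. If it is expressed through a renormalized source, the renormalization factor of $\phi^2$ must be kept on the right side of eq.~(\ref{I}). No such factor occurs for $D\le3$.

\section{Solitons in the Scalar Model}

We now turn to the model of Section~3 of Ref.~\cite{GJW}, in three space dimensions. A numerical search over Gaussian profiles, illustrated there for couplings up to $8$, led to the conclusion that it has no solitons when its vacuum is stable~\cite{FGHJ}. Our bounds let us examine all configurations at once. The classical model is that of Friedberg, Lee and Sirlin, whose Q-balls have recently been studied numerically with quantum corrections~\cite{FLS}.

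\subsection{The model}

A charged field ($N=2$, $\lambda=0$) fluctuates in the background $U=g\chi^2$. The static field $\chi$ has classical energy density $\frac12(\nabla\chi)^2+\mu^2(\chi^2-\chi_0^2)^2/8\chi_0^2$, and its own loops are omitted. We use units in which the mass $M=\sqrt g\,\chi_0$ of the charged field is one. We take $\mu<2$ and set $\sigma=\chi/\chi_0$, so that $U=\sigma^2$. The question is whether some $\sigma$ tending to $1$ at infinity has
\be
E[\sigma]+\omega[\sigma]<1\,,
\label{criterion}
\ee
where $E$ is the classical plus Casimir energy and $\omega^2$ is the lowest eigenvalue of $-\nabla^2+\sigma^2$. This is the criterion for a soliton of unit charge used in Refs.~\cite{GJW,FGHJ}.

With subtractions at zero momentum, $\V$ is the Coleman--Weinberg potential,
\be
\V(U)=\frac1{32\pi^2}\Big[P(U)-\frac12(U-1)^2\Big],\qquad P(y)=y\,(1-y+y\ln y)\ge0\,.
\ee
The term of second order in $V=U-1$ in the Casimir energy is then
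\[
\frac1{32\pi^2}\int\frac{d^3q}{(2\pi)^3}\,L(q^2)\,|\tilde V(q)|^2,\qquad L(s)=\int_0^1d\xi\,\ln[1+s\,\xi(1-\xi)]\,.
\]
The on-shell conditions of Ref.~\cite{GJW} remove the value $L_0$ and the slope $L_0'$ of $L(s)$ at $s=-\mu^2$. They add the finite counterterm $-\frac1{32\pi^2}\int[4L_0'(\nabla\sigma)^2+(L_0+\mu^2L_0')V^2]$. Collecting terms and using eq.~(\ref{local}), we find
\begin{align}
16\pi^2E&=\int d^3x\Big[\kappa(\nabla\sigma)^2+\frac\beta4(1-\sigma^2)^2+\frac12P(\sigma^2)\Big]+16\pi^2R\,,\nonumber\\
0&\le16\pi^2R\le\frac23\int d^3x\,(\nabla\sigma)^2,
\label{energy}
\end{align}
where
\be
\kappa=\frac{8\pi^2}g-2L_0'\,,\qquad\beta=\mu^2\kappa-1-2L_0\,.
\ee
For $\mu=1$ we have $L_0=\pi/\sqrt3-2$ and $L_0'=2\pi/(3\sqrt3)-1$.

We assume $\kappa>0$. If $\beta\ge0$, every term in eq.~(\ref{energy}) is nonnegative. If $\beta<0$, the upper bound shows that a large region of small $\sigma$ has negative energy. So the vacuum is stable exactly when $\beta\ge0$.

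\subsection{No solitons at moderate coupling}

Let $\beta\ge0$, and set $\bar\sigma=\min(|\sigma|,1)$ and $w=1-\bar\sigma^2$. For $0\le w\le1$,
\be
P(1-w)=(1-w)\sum_{j\ge2}\frac{w^j}{j(j-1)}\,,
\label{series}
\ee
so $\frac12P(\sigma^2)\ge\frac14\bar\sigma^2w^2$. We use $R\geq0$ and the isoperimetric inequality in the form $\int|\nabla h|\ge(36\pi)^{1/3}\|h\|_{3/2}$ to obtain
\be
16\pi^2E\ge\int\Big[\kappa(\nabla\bar\sigma)^2+\frac{\bar\sigma^2w^2}4\Big]
\ge\frac{\sqrt\kappa}4\int|\nabla w^2|\ge\frac{\sqrt\kappa}4(36\pi)^{1/3}\|w\|_3^2\,.
\label{cost}
\ee

The same norm controls the binding. By the sharp Lieb--Thirring inequality of Laptev and Weidl~\cite{LW}, a negative eigenvalue $-\epsilon$ of $-\nabla^2-sw$, with $s>0$, obeys $\epsilon^{3/2}\le s^3\int w^3/64\pi$. For any normalized $\psi$ with $\tau=\int|\nabla\psi|^2$ we therefore have $s\int w\psi^2-\tau\le s^2\|w\|_3^2/(64\pi)^{2/3}$. Optimizing $s$ gives
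\be
\|w\|_3^2\ge\frac{(64\pi)^{2/3}}{4\tau}\Big(\int w\psi^2\Big)^2 .
\label{GN}
\ee
Suppose $\omega<1$, and let $\psi$ be the lowest bound state. Then $\tau\le\omega^2$ and $\int w\psi^2\ge1-\omega^2+\tau$. We claim that
\be
\frac{(1-\omega^2+\tau)^2}\tau\ge\frac{27}4(1-\omega)\,.
\label{claim}
\ee
If $\omega^2\ge\frac12$, the left side is at least $4(1-\omega^2)$, and $4(1+\omega)>\frac{27}4$. If $\omega^2<\frac12$, it decreases with $\tau$ for $\tau\le\omega^2$, so it is at least $1/\omega^2$, and $\omega^2(1-\omega)\le\frac4{27}$.

Combining eqs.~(\ref{cost})--(\ref{claim}), we have
\be
E\ge\frac{27\cdot36^{1/3}}{64\pi}\sqrt\kappa\,(1-\omega)\,.
\ee
The coefficient of $1-\omega$ exceeds one for $\kappa\ge5.1$. In that range, if the vacuum is stable, no configuration of any shape satisfies eq.~(\ref{criterion}). Since $L_0'$ increases with $\mu$, this covers for example all $g\le14$ with $\mu\le M$.

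\subsection{A soliton at strong coupling}

Now let $0<\kappa\le\frac23$ and $0\le\beta\le\frac1{100}$. The choice $g=75$, $\mu=M$ lies in this range, with $\kappa\approx0.634$ and $\beta\approx0.007$. We take
\be
\sigma=1-\frac34\,e^{-r^2/10},\qquad\psi\propto e^{-r^2/12}.
\ee
Expanding eq.~(\ref{series}) gives $\frac12P\le\frac14w^2-\frac16w^3-\frac1{24}w^4$, since all later terms are negative. The integrals are Gaussian,
\[
\int(\nabla\sigma)^2=\frac{27\sqrt5}{32}\pi^{3/2},\qquad
\int w^k=(10\pi)^{3/2}\Big(\frac32\Big)^k\sum_{j=0}^k\binom kj\frac{(-3/8)^j}{(k+j)^{3/2}}\,.
\]
They give $\int(\nabla\sigma)^2<10.51$, $\int w^2<89.86$, $\int w^3>51.08$ and $\int w^4>33.62$. The upper bound in eq.~(\ref{energy}) becomes
\be
16\pi^2E<\frac43(10.51)+\frac{1.01}4(89.86)-\frac{51.08}6-\frac{33.62}{24}<26.8\,,
\ee
so $E<0.170$. Using $\psi$ as a trial function,
\be
\omega^2\le\frac54-\frac32\Big(\frac58\Big)^{3/2}+\frac9{16}\Big(\frac5{11}\Big)^{3/2}<0.682\,,
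\ee
so $\omega<0.826$. Hence $E+\omega<0.996$, although the vacuum is stable against every static deformation. The conclusion of Ref.~\cite{FGHJ} does not extend to strong coupling.

This is a statement about the energy functional of Refs.~\cite{GJW,FGHJ}, and at $g=75$ the omitted $\chi$ loops need not be small. They are suppressed if we take many charged flavors, $N_f\gg1$, with $gN_f$ fixed. Then $E$ is multiplied by $N_f$, and the same profile binds $N_f$ quanta.

\section{Quantum Energies of Interfaces}

Finally we consider smooth backgrounds that depend on one coordinate $x$ and are constant for $x\le x_-$ and for $x\ge x_+$. Their one-loop tension is computed in Refs.~\cite{GJW,GW}. Here we derive a bound that is local, sharp and valid to all orders. It uses no correlation inequality, so it holds for any $N$ and $\lambda$.

We treat $x$ as a continuous Euclidean time and keep the other directions on a finite lattice of volume $A$. The rescaled field on a slice is a finite vector $q$, with Hamiltonian
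\be
H_u=-\frac12\nabla_q^2+{\cal P}(q)+\frac12uq^2-A\V(u)\,.
\ee
Here ${\cal P}$ contains the transverse gradients and the interaction. The last term sets the ground state energy to zero. Let $\Omega_u>0$ be the normalized ground state. Integration by parts gives
\be
\langle\Omega f_1|H|\Omega f_2\rangle=\frac12\int dq\,\Omega^2\,\nabla_qf_1\cdot\nabla_qf_2\,.
\label{dirichlet}
\ee
We confine $q$ to a large ball with Neumann boundary conditions, so that all the functions below are bounded. Since the potential is confining, the radius can be sent to infinity in the final inequality.

Now set $u=U(x)$, and let $\Psi$ solve $\Psi'=-H\Psi$ with $\Psi=\Omega$ at $x_-$, where a prime denotes $d/dx$. Then $\Psi$ is positive, and $e^{-R}=\langle\Omega|\Psi\rangle$ at $x_+$. Because $H\ge0$, the norm of $\Psi$ cannot grow, so $R\ge0$.

For the upper bound we use the logarithmic transformation familiar from stochastic mechanics~\cite{GM}. We write $\Psi=\Omega e^{-f}$ and define ${\cal F}(x)=\int dq\,\Omega^2f$. Then ${\cal F}(x_-)=0$, and Jensen's inequality gives $R\le{\cal F}(x_+)$. Since $f'=\Omega'/\Omega+(H\Psi)/\Psi$ and $\langle\Omega|\Omega'\rangle=0$,
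\begin{align}
{\cal F}'&=2\langle\Omega'|\Omega f\rangle+\langle\Omega e^f|H|\Omega e^{-f}\rangle\nonumber\\
&=2\langle\Omega'|\Omega f\rangle-\langle\Omega f|H|\Omega f\rangle\;\le\;\langle\Omega'|H^{-1}|\Omega'\rangle\,.
\end{align}
The second equality uses eq.~(\ref{dirichlet}) twice. The inequality follows by completing the square on the states orthogonal to $\Omega$. In terms of the excited states $|j\rangle$ and their energies $E_j$, first-order perturbation theory gives
\be
\langle\partial_u\Omega|H^{-1}|\partial_u\Omega\rangle=\sum_j\frac{|\langle j|\frac12q^2|\Omega\rangle|^2}{E_j^3}
=\frac A4\int dz\,z_1^2\,K[u](z,0)\equiv A\,\zeta(u)\,,
\ee
where we used $\int dz_1\,z_1^2e^{-E|z_1|}=4/E^3$. We conclude that the tension $W/A$ satisfies
\be
\int dx\,\V(U)\;\le\;\frac WA\;\le\;\int dx\left[\V(U)+\zeta(U)\,U'^2\right].
\label{wall}
\ee

For a slowly varying background, eq.~(\ref{main}) reduces to the right side of eq.~(\ref{wall}). Thus $\zeta$ is the exact coefficient of the gradient term in the derivative expansion, and no smaller coefficient is possible. The inequality contains no constant that depends on the regulator, so it survives any limit in which its terms converge. At one loop $\zeta=Nc_D\,U^{D/2-3}$, which removes the factor of two in eq.~(\ref{local}). For a wall in three space dimensions with local mass $M(x)=\sqrt{U(x)}$, the result is
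\be
0\le\frac RA\le\frac N{96\pi^2}\int dx\,M'(x)^2 .
\ee

\section{Conclusions}

We have written the Casimir energy of an interacting scalar field as the integral of its effective potential plus a positive remainder, and we have bounded the remainder using only properties of the homogeneous theory. The background need not be weak, slowly varying or symmetric. Because the bounds hold for whole classes of configurations, they can settle questions that a search within an ansatz leaves open.

Several problems remain. We do not know whether the local bound~(\ref{wall}) holds for backgrounds that are not planar. At one loop, eq.~(\ref{local}) shows that its gradient term can fall short by at most a factor of two. In the scalar model we have not located the onset of binding within the range $\frac23<\kappa<5.1$. Finally, the derivation of eq.~(\ref{main}) uses only translation invariance and the smoothness of $W$, so it also applies to a fermion with a positive mass profile. Bounds in that case would need a substitute for the correlation inequalities of Section~4.

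\end{document}
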